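\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Simpler Proofs for Polynomial-Time\\ Mistake-Bounded Language Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jimenez, Kozachinskiy, and Opazo (2026) proved two main theorems about polynomial-time mistake-bounded language generation (MBLG). Monotone functions with polynomially many maxterms are polynomial-time MBLG, and disjunctions of 3 literals are not, provided that one-way functions exist. We give simpler, self-contained proofs of both theorems at full strength.

For the upper bound, we use a two-line algorithm and check one invariant. For the lower bound, the known proof rests on the construction of strongly unforgeable signatures from arbitrary one-way functions. We remove signatures altogether. Using residues modulo primes and random parities, we turn a generator directly into an algorithm that inverts any polynomial-time computable function.
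\end{abstract}

\section{Introduction}

A language model is asked to produce new valid text, and it can do so without ever naming the language that it was trained on. Kleinberg and Mullainathan~\cite{km} captured this with a variant of Gold's model~\cite{gold}. An adversary lists the words of an unknown language, and from some moment on we must always answer with a word of the language that has not been listed yet. That moment may come very late. Kleinberg, Peale, and Reingold~\cite{kpr} therefore count the wrong answers instead. Adapting a weight-doubling method of Joshi et al.~\cite{joshi}, they show that $\log_2 s$ mistakes suffice for any family of $s$ languages.

Their algorithm need not be efficient. Jimenez, Kozachinskiy, and Opazo~\cite{jko} asked which families of languages $L\subseteq\{0,1\}^n$ can be generated in polynomial time with $poly(n)$ mistakes, and called such families \emph{polynomial-time MBLG}. They proved a general upper bound for monotone functions and a cryptographic lower bound for disjunctions of literals. Li et al.~\cite{li} have also obtained a lower bound, for infinite languages in the random-oracle model.

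Most of the work behind the lower bound of~\cite{jko} is in a cited result: one-way functions yield strongly unforgeable digital signatures~\cite{rompel,katz}. To prove that result, one builds universal one-way hash functions from an arbitrary one-way function, builds signatures from these~\cite{ny}, and makes the signatures strongly unforgeable. The first step alone is substantial; see the complete account by Katz and Koo~\cite{kk} and the simplification by Haitner et al.~\cite{hhrvw}. A self-contained proof is given in~\cite{jko} under the strong RSA assumption, but we know of none from general one-way functions.

\medskip

In this paper, we prove both theorems from scratch. The first takes a few paragraphs and the second about two pages.

\section{Our Results}

\subsection{Upper Bound for Monotone Functions.}

We identify a Boolean function with the set of inputs on which it equals 1. Its \emph{maxterms} are the coordinatewise maximal inputs on which it equals 0.

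\begin{theorem}[\cite{jko}]\label{thm_upper}
Let $p$ be a polynomial. Monotone Boolean functions having at most $p(n)$ maxterms form a polynomial-time MBLG family.
\end{theorem}

The proof in~\cite{jko} separates safe moments from crucial ones, tracks the maximal unseen words between crucial moments, and reduces the analysis to a game with numbers on a board. The game is then solved with coins of exponentially growing cost. We keep the idea of guessing a rarely used maximal unseen word, but we give it a weight as in~\cite{kpr}. The two kinds of moments and the game disappear, and it only remains to see that the total weight never grows.

\subsection{A Lower Bound for Disjunctions of Literals.}

\begin{theorem}[\cite{jko}]\label{thm_lower}
If one-way functions exist, then disjunctions of 3 literals do not form a polynomial-time MBLG family.
\end{theorem}

The assumption is the same as in~\cite{jko}. The one-way function is arbitrary, and it only has to resist uniform algorithms.

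As in~\cite{jko}, we first pass from disjunctions to circuits. We then need a circuit that contains many more hard instances than the generator has mistakes. This is what signatures were used for. Instead, we read the instances from one short seed, in such a way that any two of them share few bits. The generator must solve most instances after seeing solutions to the earlier ones, and those solutions fit in a small table. So any inverter, however slow, can be replaced by one of fixed polynomial size that is almost as good. Starting from a linear map, we now move towards the one-way function one output bit at a time. Each move doubles the cost of the inverter, and each time we use the generator to bring the cost back down.

This argument is somewhat longer than the reduction \emph{to} signatures in~\cite{jko}, but it replaces that reduction together with the entire construction of signatures.

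Its ingredients are classical. Nearly disjoint sets of seed bits and the accompanying tables are due to Nisan and Wigderson~\cite{nw}. The closest argument that we know is that of Kraj\'{\i}\v{c}ek~\cite{krajicek}, who stores witnesses in such tables to simulate the teacher in a student--teacher game, under a non-uniform assumption. Alternating a self-reduction with a learning step is the method of Impagliazzo and Wigderson~\cite{iw}. Isolation by random parities is from Valiant and Vazirani~\cite{vv}, and hashing both the input and the output of a function is from Impagliazzo and Levin~\cite{il}. Our contribution is to combine these ideas for generators. No theorem from these papers is assumed.

\section{Polynomial-time MBLG}

We follow the definitions of~\cite{jko}. A \emph{generator} $G$ receives $1^n$ and a list of distinct $n$-bit words, and outputs an $n$-bit word. Given an enumeration $x^1,\ldots,x^{|L|}$ of $L\subseteq\{0,1\}^n$, a \emph{mistake} is an index $0\le t<|L|$ with
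\[G(1^n,x^1\ldots x^t)\notin L\setminus\{x^1,\ldots,x^t\}.\]

\begin{definition}
For each $n$, let $\mathcal F_n$ consist of at most $2^{poly(n)}$ subsets of $\{0,1\}^n$. This family is \textbf{polynomial-time MBLG} if some generator, running in time polynomial in its input length, makes at most $poly(n)$ mistakes on every enumeration of every $L\in\mathcal F_n$.
\end{definition}

\begin{definition}
A polynomial-time computable $f\colon\{0,1\}^*\to\{0,1\}^*$ is \textbf{one-way} unless some randomized polynomial-time algorithm does the following for infinitely many $n$: given $1^n$ and $f(x)$ for a uniform $x\in\{0,1\}^n$, it finds an $n$-bit preimage of $f(x)$ with probability at least $1/poly(n)$.
\end{definition}

Circuits have fan-in at most 2, and the size $|C|$ counts inputs, gates, and outputs. Logarithms are binary.

\section{Monotone Functions with Few Maxterms}

Write $x\preceq y$ if $x_i\le y_i$ for all $i$. An \emph{upper neighbor} of $x$ is obtained by changing one 0 of $x$ to 1.

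\begin{theorem}[Theorem \ref{thm_upper}, with a mistake bound]
There is a polynomial-time generator that makes at most $nm$ mistakes on every monotone $f\colon\{0,1\}^n\to\{0,1\}$ with $m$ maxterms.
\end{theorem}

\begin{proof}
Call a word a \emph{candidate} if it is unseen and all its upper neighbors have been seen. Give every word weight 1. In each round:
\begin{enumerate}
\item output a candidate $y$ of least weight (the lexicographically first one), and double its weight;
\item when the adversary reveals $x$, set the weights of all words $z\succeq x$ to 0.
\end{enumerate}

No round increases the total weight. Indeed, $x$ was unseen, so by climbing from $x$ through unseen words we reach a candidate $u\succeq x$. At the start of the round, $u$ was at least as heavy as $y$. Hence erasing the weight of $u$ pays for doubling the weight of $y$. The total weight after every round is thus at most $2^n$.

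If $y$ is a mistake, then $f(y)=0$, while $f=1$ on all upper neighbors of $y$. So $y$ is a maxterm. By monotonicity, the weight of a maxterm is never erased, and so it is doubled at most $n$ times. This gives at most $nm$ mistakes.

As for the running time, every candidate other than $1^n$ is an upper neighbor's step below a seen word, that is, it arises from a seen word by changing one 1 to 0. After $t$ rounds we therefore have at most $nt+1$ words to examine. The weight of such a word is 0 if it lies above a seen word. Otherwise it is $2^r$, where $r$ counts our earlier outputs of this word. These outputs are recovered by replaying the rounds in order.
\end{proof}

\begin{remark}
The weights are those of Kleinberg, Peale, and Reingold~\cite{kpr} for the languages $\{x: x\not\preceq z\}$, one for each word $z$. The point is that their best guess can always be found among the few candidates.
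\end{remark}

\section{A Lower Bound for Disjunctions of 3 Literals}

Throughout this section, suppose that a polynomial-time generator $G$ makes at most $e(n)$ mistakes on disjunctions of 3 literals, where $e$ is a polynomial. We prove Theorem~\ref{thm_lower} by showing that no function is one-way.

The first lemma is the passage to circuits from~\cite{jko}. We include its proof for completeness.

\begin{lemma}\label{lem_circuits}
There is a deterministic polynomial-time algorithm $H$ with the following property. Let $w^1,\ldots,w^T$ be distinct inputs accepted by a circuit $C$. Then, for all but $poly(|C|)$ indices $0\le t<T$, the word $H(C,w^1\ldots w^t)$ is accepted by $C$ and differs from $w^1,\ldots,w^t$.
\end{lemma}

\begin{proof}
Let $\widehat w$ be the input $w$ followed by the values of all gates of $C$ on $w$, and let $N\le |C|$ be its length. We may assume $N\ge3$. The words $\widehat w$ with $C(w)=1$ are exactly the solutions of $O(N)$ clauses, which say that every gate is correct and that the output is 1. Each clause has at most 3 literals. We get exactly 3 by repeatedly replacing a short clause $D$ with $D\lor v$ and $D\lor\lnot v$, for a variable $v$ outside $D$.

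The algorithm $H$ runs $G$ on $\widehat w^1,\ldots,\widehat w^t$ and returns the input part of the answer. For each clause, $\widehat w^1,\ldots,\widehat w^T$ begins an enumeration of its language, so $G$ makes at most $e(N)$ mistakes for that clause. Outside these $O(N e(N))$ indices, the answer of $G$ is new and satisfies all the clauses.
\end{proof}

Next, we use $H$ to make inverters small. Given $g\colon\{0,1\}^n\to\{0,1\}^k$, say that a function $F\colon\{0,1\}^k\to\{0,1\}^n$ \emph{inverts} $y$ if $g(F(y))=y$.

\begin{lemma}\label{lem_learn}
There is a randomized algorithm that receives a circuit of size $s$ for a function $g\colon\{0,1\}^n\to\{0,1\}^k$ with $k\ge n$, a number $\varepsilon\in(0,1)$, and oracle access to any $F\colon\{0,1\}^k\to\{0,1\}^n$. In time $poly(s/\varepsilon)$, it outputs a circuit $F'$ such that the expected number of words $y$ inverted by $F$ but not by $F'$ is at most $\varepsilon 2^k$.
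\end{lemma}

In particular, the bound on the size of $F'$ does not depend on how hard $F$ is to compute.

\begin{proof}
Let $K$ be a power of two, to be fixed shortly. A \emph{seed} $z$ consists of one bit $z_{p,a}$ for each of the first $k$ primes $p$ and each residue $a$ modulo $p$, so it has $poly(k)$ bits. It defines $K$ words of length $k$:
\[y_j=(z_{p,\,j\bmod p})_p,\qquad j=0,\ldots,K-1.\]
For $i\ne j$, the words $y_i$ and $y_j$ share at most $\log K$ seed bits, one for each prime that divides $i-j$.

Let $C_z$ be a circuit that accepts a pair $(j,x)$ if and only if $g(x)=y_j$, where $j$ is written with $\log K$ bits. Its size is polynomial in $s$ and $\log K$. Hence Lemma~\ref{lem_circuits} bounds the mistakes of $H$ on $C_z$ by $(s+\log K)^c$ for a constant $c$. Fix $K=poly(s/\varepsilon)$ so that this bound is at most $\varepsilon K/2$.

For a given seed, we grow a list of distinct pairs accepted by $C_z$. The list starts empty, and in round $j=0,\ldots,K-1$ we do the following:
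\begin{itemize}
\item[a)] as long as $H$, given $C_z$ and the list, returns an accepted pair outside the list, append this pair;
\item[b)] if $(j,F(y_j))$ is accepted and is still outside the list, append it and call $j$ \emph{missed}.
\end{itemize}
Every pair appended in step b) directly follows a mistake of $H$. So, for every seed, at most $\varepsilon K/2$ indices are missed.

To build $F'$, choose $i\in\{0,\ldots,K-1\}$ uniformly at random, and fix at random all the seed bits except the $k$ bits of $y_i$. As these $k$ bits vary, each $y_j$ with $j<i$ takes at most $2^{\log K}=K$ values. Query $F$ on all these values and store the answers in a table, which has fewer than $K^2$ entries.

On input $y$, the circuit $F'$ completes the seed by setting $y_i=y$. Using the table in place of $F$, it runs the process above until step a) of round $i$ is over. If the list then contains a pair $(i,x)$, it outputs $x$ from the first such pair. It gives up and outputs $0^n$ if there is no such pair, or as soon as the list becomes longer than $2K/\varepsilon$. This takes time $poly(s/\varepsilon)$.

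Now let $y$ be uniform. Then $z$ is uniform and independent of $i$. If $F$ inverts $y$ and $F'$ does not, then either $i$ is missed or $C_z$ accepts more than $2K/\varepsilon$ pairs. The first event has probability at most $\varepsilon/2$. Since each $y_j$ is uniform, $C_z$ accepts $K2^{n-k}\le K$ pairs on average. By Markov's inequality, the second event also has probability at most $\varepsilon/2$.
\end{proof}

It remains to apply this lemma $n$ times, starting with a function that we can invert ourselves.

\begin{lemma}\label{lem_invert}
For every polynomial-time computable $f$, there is a randomized polynomial-time algorithm that, for every $n$, given $1^n$ and $f(x)$ with $x\in\{0,1\}^n$ uniform, finds an $n$-bit preimage of $f(x)$ with probability $\Omega(1/n)$.
\end{lemma}

\begin{proof}
By padding injectively, assume that $f$ has a fixed output length on $\{0,1\}^n$. Put
\[k=n+\lceil\log(6(n+1))\rceil,\qquad \delta=2^{n-k},\qquad\text{so that}\quad \frac1{12(n+1)}<\delta\le\frac1{6(n+1)}.\]
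Choose independent uniformly random $\mathbb F_2$-linear forms $a_1,\ldots,a_k$ on inputs of $f$ and $b_1,\ldots,b_n$ on outputs of $f$. For $\ell=0,\ldots,n$, define
\[g_\ell(x)=\big(b_1(f(x)),\ldots,b_\ell(f(x)),\ a_{\ell+1}(x),\ldots,a_k(x)\big).\]
Thus $g_0$ is linear, and $g_{\ell-1}(x)$ agrees with $g_\ell(x)$ outside position $\ell$.

\medskip\noindent\emph{The algorithm.}
We build an inverter $F_\ell$ for each $g_\ell$. Let $F_0$ invert $g_0$ by Gaussian elimination. Given $F_{\ell-1}$, define $F$ as follows. On input $y$, it runs $F_{\ell-1}$ on the two words that agree with $y$ outside position $\ell$. It returns the first answer $x$ with $g_\ell(x)=y$, or $0^n$ if there is none. Let $F_\ell$ be the result of Lemma~\ref{lem_learn} for $g_\ell$, this $F$, and $\varepsilon=\delta^2$. Call $y$ \emph{lost at step $\ell$} if $F$ inverts it but $F_\ell$ does not. One polynomial in $n$ bounds the sizes of all the $F_\ell$, so the whole construction takes polynomial time.

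Given $v=f(x)$, for each $\ell=0,\ldots,n$ we draw a uniform $u\in\{0,1\}^{k-\ell}$ and test whether
\begin{equation}\label{eq_query}
F_\ell\big(b_1(v),\ldots,b_\ell(v),\,u\big)
\end{equation}
is a preimage of $v$ under $f$.

\medskip\noindent\emph{The analysis.}
Let $X\subseteq\{0,1\}^n$ be the set of preimages of $f(x)$, and let $\lambda=\lambda(x)\in\{0,\ldots,n\}$ satisfy $2^{n-1}<2^\lambda|X|\le2^n$. Call $x$ \emph{recovered} if $F_\lambda(g_\lambda(x))=x$. We claim that this has probability at least $1/2$, over $x$ and the construction.

Say that $g_\ell$ \emph{isolates} $x$ if no other input has the same image under $g_\ell$. Suppose that $g_0,\ldots,g_\lambda$ all isolate $x$, and that $g_\ell(x)$ is not lost at step $\ell$ for any $1\le \ell\le\lambda$. Then $F_\ell(g_\ell(x))=x$ for all $\ell\le\lambda$, by induction. This is clear for $\ell=0$. At step $\ell$, one of the two calls to $F_{\ell-1}$ returns $x$. So $F$ inverts $g_\ell(x)$, hence so does $F_\ell$, and the only preimage is $x$. Thus $x$ is recovered unless one of the following happens for some $\ell\le\lambda$.
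\begin{itemize}
\item \emph{The map $g_\ell$ does not isolate $x$.} Another input collides with $x$ with probability $2^{-k}$ if it lies outside $X$, and with probability $2^{\ell-k}$ if it lies in $X$. For each $x$ and each $\ell\le\lambda(x)$, this event therefore has probability at most $2^{n-k}+2^{\ell-k}|X|\le2\delta$.
\item \emph{The map $g_\ell$ isolates $x$, but $g_\ell(x)$ is lost at step $\ell$.} On average, at most $\delta^22^k=\delta2^n$ words are lost at this step, and each is the image of at most one isolated input. For a uniform $x$, this event therefore has probability at most $\delta$.
\end{itemize}
Summing over $\ell$ gives at most $3\delta(n+1)\le1/2$, which proves the claim.

Finally, fix the construction and the value $v$. This fixes $X$ and $\lambda$. For each recovered $x'\in X$, one value of $u$ makes \eqref{eq_query} return $x'$ when $\ell=\lambda$, namely the last $k-\lambda$ bits of $g_\lambda(x')$. Different $x'$ have different values of $u$, since the outputs differ. So, if a fraction $\rho$ of $X$ is recovered, we succeed with probability at least
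\[\rho\,|X|\,2^{\lambda-k}\ \ge\ \rho\,\delta/2.\]
Given $v$, the input $x$ is uniform in $X$, so by the claim the average of $\rho$ is at least $1/2$. The success probability is thus at least $\delta/4>1/(48(n+1))$.
\end{proof}

By Lemma~\ref{lem_invert}, no function is one-way. This proves Theorem~\ref{thm_lower}.

\section{Conclusion}

Both theorems of Jimenez, Kozachinskiy, and Opazo have direct proofs. For monotone functions, the weight-doubling algorithm is already efficient once it looks only at maximal unseen words. For disjunctions of 3 literals, a generator can learn to imitate any inverter, and repeating this $n$ times inverts any polynomial-time computable function.

The second proof still needs hardness on average, because each use of Lemma~\ref{lem_learn} may lose a small fraction of the instances. Does the lower bound also follow from a worst-case assumption, such as $\mathrm{NP}\not\subseteq\mathrm{P/poly}$?

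\end{document}
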